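\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[On the number of monomials of a chaotic flow]{On the number of monomials of a chaotic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many monomials a polynomial vector field in $\mathbb{R}^3$ needs in order to be chaotic, in the sense of positive topological entropy. The answer is four, one less than in the shortest examples known so far. It is attained by the divergence-free cubic system $\dot x=y$, $\dot y=-xz^2$, $\dot z=y^2-1$, and also by a dissipative system of large degree.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{Sec1}

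In 1963 Lorenz \cite{Lor} observed chaotic solutions in a quadratic system in $\mathbb{R}^3$ with seven terms, and in 1976 R\"ossler \cite{Ros} observed them in another system with seven terms, only one of them nonlinear. These examples raise the question of how short the equations of a chaotic flow can be. Sprott \cite{Spr94} attacked it in 1994 by a systematic computer search, which produced several examples with five terms. One of them is the Nos\'e--Hoover oscillator
\[\dot x=y,\quad \dot y=-x+yz,\quad \dot z=1-y^2.\]
Three years later he found a dissipative example with five terms and one nonlinearity \cite{Spr97}. For the divergence-free Michelson system, which also has five terms, there is a computer-assisted proof of chaos by Wilczak \cite{Wil}.

In the opposite direction, Zhang and Heidel \cite{ZH} showed that dissipative quadratic systems in $\mathbb{R}^3$ with four terms are not chaotic, and they later showed the same for almost all the conservative ones \cite{HZ}. See also \cite{Mal,ZH12}. Since then five has stood as the record. We refer to the survey \cite{SL}, to the open problems collected in \cite{HZopen}, and to \cite{PS} for a recent account. These negative results only concern degree two. As far as we know, it has remained open whether fewer than five terms suffice in higher degree, and no example has been reported, even numerically.

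To state the problem precisely, we count the monomials of a polynomial vector field $X=(X_1,\dots,X_d)$ by adding the numbers of nonzero monomials of its components. We call $X$ \emph{chaotic} if its flow has a compact invariant set with positive topological entropy. Let $\mathcal{C}(d)$ be the least number of monomials of a chaotic polynomial vector field in $\mathbb{R}^d$, of any degree. Planar vector fields are never chaotic, and the above examples give $\mathcal{C}(3)\leqslant5$. Our first result determines this number.

\begin{theorem}\label{Main1}
$\mathcal{C}(d)=4$ for every $d\geqslant3$.
\end{theorem}

The main case is $d=3$. In $\mathbb{R}^4$, the Hamiltonian $(p_1^2+p_2^2+q_1^2q_2^2)/2$ is a classical model of chaotic motion, see \cite{DR}, and its vector field already has four monomials. In $\mathbb{R}^3$, the difficulty is that a chaotic system with four monomials has no free coefficient to be tuned (Remark~\ref{Rigid}). Our first example is
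\begin{equation}\label{cubic}
\dot x=y,\quad \dot y=-xz^2,\quad \dot z=y^2-1.
\end{equation}
It is divergence-free, it has no equilibria, and its degree is the first one beyond the scope of \cite{ZH,HZ}. Consider the rectangle
\[Q=\{(x,y,0)\colon |x|\leqslant15,\ 5/4\leqslant y\leqslant5\}.\]

\begin{theorem}\label{Main2}
There is $N\in\mathbb{N}$ such that, for every sequence $(\nu_k)_{k\in\mathbb{Z}}$ of integers $\nu_k\geqslant N$, system \eqref{cubic} has a solution defined on $\mathbb{R}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It crosses the plane $z=0$ upwards exactly at the times of an increasing sequence $(t_k)_{k\in\mathbb{Z}}$, and always at points of $Q$.
\item The function $x(t)$ has exactly $\nu_k$ local maxima in $(t_k,t_{k+1})$.
\item It is bounded if and only if $(\nu_k)$ is bounded, and it is periodic if $(\nu_k)$ is periodic.
\end{enumerate}
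Moreover, system \eqref{cubic} is chaotic.
\end{theorem}

A divergence-free flow has no attractors, so it is natural to ask whether four monomials also suffice in the dissipative class. To answer this we use the family
\begin{equation}\label{diss}
\dot x=y^{n-1},\quad \dot y=-\ell x^{\ell n-1}z,\quad \dot z=\tfrac12q\ell n\,x^{\ell n}y^{qn}-\ell z^3,
\end{equation}
whose divergence is $-3\ell z^2$. Recall that a compact invariant set $\mathcal{A}$ of a flow $\varphi_t$ is \emph{attracting} if it has a compact positively invariant neighborhood $\mathcal{U}$ with $\bigcap_{t\geqslant0}\varphi_t(\mathcal{U})=\mathcal{A}$.

\begin{theorem}\label{Main3}
There are integers $1\ll q\ll\ell\ll n$, with $n$ even, such that system \eqref{diss} has an attracting set $\mathcal{A}\subset\{z>0\}$ with zero volume and positive topological entropy.
\end{theorem}

Thus both the conservative and the dissipative non-chaos results of Zhang and Heidel fail in higher degree. Table~\ref{Table1} compares our results with the earlier ones. We stress that we do not prove that almost every orbit attracted to $\mathcal{A}$ is chaotic.

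\begin{table}[h]
\caption{Numbers of monomials and chaos.}\label{Table1}
\begin{tabular}{c c c}
\hline
 & New results & Previous results \\
\hline
Conservative chaos in $\mathbb{R}^3$ & $4$, degree $3$ & $5$, degree $2$ \\
Dissipative chaos in $\mathbb{R}^3$ & $4$, large degree & $5$, degree $2$ \\
No chaos & $\leqslant3$, any degree, in $\mathbb{R}^d$ & $\leqslant4$, degree $2$, in $\mathbb{R}^3$ \cite{ZH,HZ} \\
\hline
\end{tabular}
\end{table}

None of the proofs uses a computer. In Theorem~\ref{Main2} the symbols count turns made during long excursions towards infinity, as in the Sitnikov problem \cite{Mos}, and the orbits are found by a topological argument in the spirit of \cite{KY,Zgl}. In Theorem~\ref{Main3}, monomials of very large degree act as switches, a device employed by Gasull and Santana \cite{GS} to obtain many limit cycles from few monomials. Here it reduces the return map to a map of an interval.

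Section~\ref{Sec2} recalls the topological tool that we need, Section~\ref{Sec3} contains the proofs, and Section~\ref{Sec4} lists some questions that remain open.

\section{The Poincar\'e--Miranda Theorem}\label{Sec2}

The following classical result extends the intermediate value theorem to systems of equations. A proof can be found in \cite{Kul}.

\begin{theorem}[Poincar\'e--Miranda]\label{PM}
Let $f=(f_1,\dots,f_k)$ be a continuous map from $\prod_{i=1}^k[a_i,b_i]$ to $\mathbb{R}^k$. Suppose that, for each $i$, we have $f_i\geqslant0$ on one of the faces $x_i=a_i$, $x_i=b_i$ and $f_i\leqslant0$ on the other. Then $f$ has a zero.
\end{theorem}

We also need a standard consequence, which is a case of the covering relations of \cite{Zgl}.

\begin{corollary}\label{Cover}
Let $D=[\alpha,\beta]\times[0,1]$, let $P=(P_1,P_2)\colon D\to D$ be continuous and injective, and let $\alpha\leqslant s_1<s_2<s_3<s_4\leqslant\beta$. Suppose that $P_1>s_4$ on $\{s_1,s_4\}\times[0,1]$ and $P_1<s_1$ on $\{s_2,s_3\}\times[0,1]$. Then $P$ has a compact invariant set on which the full shift on two symbols is a factor.
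\end{corollary}

\begin{proof}
Let $D_0=[s_1,s_2]\times[0,1]$ and $D_1=[s_3,s_4]\times[0,1]$. Given a periodic sequence $(i_k)$ of zeros and ones, take unknowns $(\xi_k,\eta_k)\in D_{i_k}$ with the same period. Pair $\xi_k$ with the function $P_1(\xi_k,\eta_k)-\xi_{k+1}$, and $\eta_k$ with $P_2(\xi_{k-1},\eta_{k-1})-\eta_k$. Theorem~\ref{PM} gives an orbit with itinerary $(i_k)$. Hence the itinerary map, defined on the compact set of points whose full orbit lies in $D_0\cup D_1$, has dense image. It is continuous, so it is onto.
\end{proof}

\begin{remark}\label{Entropy}
Let $\Lambda$ be a compact subset of a cross-section of a flow, invariant under the return map $P$ and with continuous return time. If $P|_\Lambda$ has a full shift on at least two symbols as a factor, then it has positive entropy. By Abramov's formula \cite{Abr} and the variational principle, the orbits through $\Lambda$ then form a compact invariant set on which the flow has positive entropy.
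\end{remark}

\section{Proof of the main results}\label{Sec3}

\begin{lemma}\label{Three}
A polynomial vector field $X$ in $\mathbb{R}^d$ with at most three monomials is not chaotic.
\end{lemma}

\begin{proof}
Suppose it is. By the variational principle, its flow $\varphi_t$ has an ergodic invariant probability measure $\mu$ with compact support and positive entropy. No such measure exists for a flow on a line or a plane, where every recurrent orbit is periodic or an equilibrium. A variable whose derivative is identically zero is constant $\mu$-almost everywhere, so we can replace it by its value. This reduces us to $d=3$ and $\dot x_i=c_ix^{a_i}$, with $c_i\neq0$ and $a_i\in\mathbb{Z}^3_{\geqslant0}$.

The three linear equations $\langle a_i,w\rangle-w_i=\lambda$ have a solution $(w,\lambda)\in\mathbb{R}^3\times\mathbb{R}$ with $w\neq0$. The maps $g_s(x)=(e^{w_is}x_i)_i$ then satisfy $\varphi_t\circ g_s=g_s\circ\varphi_{e^{\lambda s}t}$. Let $Y(x)=(w_ix_i)_i$. Differentiating at $s=0$ gives
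\begin{equation}\label{sym}
D\varphi_t(p)Y(p)=Y(\varphi_t(p))+\lambda tX(\varphi_t(p)).
\end{equation}
Also $D\varphi_t(p)X(p)=X(\varphi_t(p))$. Both vectors grow at most linearly as $t\to\pm\infty$, so $X(p)$ and $Y(p)$ lie in the Oseledets subspace of exponent zero, for almost every $p$.

By Ruelle's inequality \cite{Rue}, applied to $\varphi_1$ and to $\varphi_{-1}$, the measure $\mu$ has a positive and a negative Lyapunov exponent. Hence that subspace is a line. Since $X\neq0$ almost everywhere, we get $Y=\kappa X$ along almost every orbit, where $\kappa=\langle X,Y\rangle/|X|^2$. By \eqref{sym}, $\kappa(\varphi_t(p))=\kappa(p)-\lambda t$, and recurrence forces $\lambda=0$. Thus $w_ix_i=\kappa\dot x_i$ with $\kappa$ constant along the orbit. Choose $i$ with $w_i\neq0$. Since the orbit is bounded for $t\in\mathbb{R}$, it satisfies $x_i\equiv0$. Therefore $\mu$ is an invariant measure of a planar flow, a contradiction.
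\end{proof}

\begin{remark}\label{Rigid}
In $\mathbb{R}^3$ the proof only uses the existence of the scaling $g_s$. For a chaotic field with four monomials, the corresponding four linear equations in $(w,\lambda)$ must therefore have only the zero solution. Hence all four coefficients can be made equal to $\pm1$ by rescaling the variables and the time.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Main1}]
Lemma~\ref{Three} gives $\mathcal{C}(d)\geqslant4$. The opposite inequality follows from Theorem~\ref{Main2}, proved below, by adding $d-3$ equations $\dot x_i=0$ to \eqref{cubic}.
\end{proof}

We turn to system \eqref{cubic}. It is invariant under $(x,y,z)\mapsto(-x,-y,z)$, so we may choose the sign of $x$ or $y$ at any given time. It is also reversible: if $\gamma(t)$ is a solution, so is $R\gamma(-t)$, where
\[R(x,y,z)=(-x,y,-z).\]
The $z$-axis and the two lines $\{z=0,\ y=\pm1\}$ are invariant. Off the $z$-axis we write $x=r\sin\theta$, $y=r\cos\theta$, with $\theta$ continuous along solutions. Since $\dot\theta=\cos^2\theta+z^2\sin^2\theta$, the angle $\theta$ is strictly increasing. Set
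\[E=y^2+x^2z^2,\qquad V=\frac{E-1}{z^2}=x^2+\frac{y^2-1}{z^2}.\]
A direct computation gives
\begin{equation}\label{EV}
\dot E=2x^2z\dot z,\qquad \dot V=-\frac{2\dot z^2}{z^3}.
\end{equation}
In $z>0$ the function $V$ is strictly decreasing along solutions. Indeed, $\dot z\equiv0$ on an interval would give $y^2\equiv1$, then $x\equiv0$, and then $y\equiv0$. By compactness, given a compact set $\mathcal{K}\subset\{z>0\}$ and any small $\tau>0$, there is $\delta>0$ such that
\begin{equation}\label{drop}
V(\varphi_{-\tau}(p))-\delta\geqslant V(p)\geqslant V(\varphi_\tau(p))+\delta\quad\text{for all }p\in\mathcal{K},
\end{equation}
with the orbit of $p$ staying in $z>0$ for $|t|\leqslant\tau$. Finally, while $x>0$ and $z>0$ the variable $y$ is decreasing, and
\begin{equation}\label{ypar}
\frac{d(x^2)}{dy}=-\frac{2y}{z^2},\qquad \frac{d(z^3)}{dy}=\frac{3(1-y^2)}{x},\qquad \frac{dE}{dy}=\frac{2x(1-y^2)}{z}.
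\end{equation}

Let $\Sigma=\{z=0,\ y>1\}$. For $p\in\Sigma$, consider the solution starting at $p$, with $\theta(0)\in(-\pi/2,\pi/2)$. Let $(0,T)$, with $T=T(p)$, be the largest interval on which it is defined and satisfies $z>0$. We say that $p$ \emph{returns} if $T<\infty$ and the solution is defined at time $T$. In that case $z(T)=0$ and $|y(T)|<1$, because the orbit cannot meet the invariant lines. In particular, the return is transversal.

\begin{lemma}\label{Basic}
Let $p\in\Sigma$.
\begin{enumerate}[label=(\roman*)]
\item The point $p$ returns if and only if $V$ vanishes at some time of $(0,T)$.
\item If $p$ does not return, then $\theta(t)\to\infty$ as $t\to T$.
\item If $p$ does not return, then $Vz^6+z^4>4$ at each zero of $y$ in $(0,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V\to+\infty$ as $t\to0^+$, and $V\to-\infty$ at a return. Conversely, after a zero of $V$ we have $E<1$. Then $\dot z\leqslant E-1<0$ and, by \eqref{EV}, $E$ does not increase. Thus $y$ is bounded and $z$ reaches zero in finite time. This proves (i). From now on $p$ does not return, so $V>0$ and $E>1$ on $(0,T)$.

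If (ii) fails, we may assume that $x>0$ on some interval $[t_0,T)$, with $t_0>0$. There $x$ is concave and $y$ is decreasing. Suppose first that $T<\infty$. Then $x$ has bounded variation, that is, $\int_{t_0}^T|y|\,dt<\infty$. From $\dot z\leqslant y^2$ and $\dot z\leqslant V(t_0)z^2$ we get $\dot z\leqslant\sqrt{V(t_0)}\,|y|z$. Hence $z$ is bounded, and so is $y$, which contradicts the definition of $T$. Thus $T=\infty$ and, since $x$ stays positive, $y$ decreases to a limit $y_\infty\geqslant0$. If $y_\infty<1$, then $z$ reaches zero. If $y_\infty\geqslant1$, then $x$ and $z$ increase, and $\dot y=-xz^2$ forces $y\to-\infty$. Both cases are impossible.

For (iii), let $(x_0,0,z_0)$ be a point of the arc, with $x_0>0$. By (ii), $x$ has a later zero, and there $y^2=E>1$. So $y$ decreases from $0$ to $-1$ while $0<x\leqslant x_0$. By \eqref{ypar}, $z^3$ decreases meanwhile by at least $2/x_0$. Hence $x_0^2z_0^6>4$, and (iii) follows from $x_0^2=V+z_0^{-2}$.
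\end{proof}

\begin{lemma}\label{Escape}
Let $p\in\Sigma$. If $x=0$ and $|y|\geqslant5$ at some time of $[0,T)$, then $p$ does not return.
\end{lemma}

\begin{proof}
Suppose that $p$ returns, and let $t_0$ be the last such time. We may assume that $y_0=y(t_0)\geqslant5$. Let $t_1\in(t_0,T)$ be the first time with $y=1$, and write $x_1$, $z_1$ for the values of $x$, $z$ at $t_1$. On $[t_0,t_1]$ the functions $x$, $z$ and $E$ increase. Hence, by \eqref{ypar},
\begin{equation}\label{big}
x_1^2z_1^2\geqslant y_0^2-1\geqslant24,\qquad x_1z_1^3\geqslant\int_1^53(y^2-1)\,dy=112.
\end{equation}
On this interval $x^2$ is a concave function of $y_0^2-y^2$, since its derivative is $z^{-2}$. Therefore
\begin{equation}\label{conc}
x^2\geqslant x_1^2\,\frac{y_0^2-y^2}{y_0^2-1}\geqslant\frac23x_1^2\quad\text{while }1\leqslant y\leqslant3.
\end{equation}

Let $t_2\in(t_1,T)$ be the first time at which $y=-1$, or $x=0$, or $z=z_1/2$. On $[t_1,t_2]$, relations \eqref{ypar} and \eqref{big} give $|x^2-x_1^2|\leqslant4/z_1^2\leqslant x_1^2/6$, so that $0.9x_1\leqslant x\leqslant1.1x_1$. They then give $z_1^3-z^3\leqslant4/(0.9x_1)\leqslant0.04z_1^3$, so that $z\geqslant0.9z_1$. Hence $y(t_2)=-1$. Using also \eqref{conc},
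\[E(t_2)-y_0^2=\int_{-1}^{y_0}\frac{2x}{z}(y^2-1)\,dy\geqslant\frac{2x_1}{z_1}\left(0.8\cdot\frac{20}{3}-\frac{1.1}{0.9}\cdot\frac43\right)>0.\]
After $t_2$, and as long as $x>0$, we have $y<-1$ and $E$ increases. Since $|y(T)|<1$, the function $x$ vanishes at some first time of $(t_2,T)$, and there $y^2=E>25$. This contradicts the choice of $t_0$.
\end{proof}

We identify $\Sigma$ with a half-plane, and we consider two arcs of the boundary of $Q$:
\[\Gamma_0=\big(\{-15\}\times[5/4,5]\big)\cup\big([-15,0]\times\{5\}\big),\qquad \Gamma_1=[0,15]\times\{5/4\}.\]

\begin{lemma}\label{Sides}
No point of $\Gamma_0$ returns, and every point of $\Gamma_1$ returns.
\end{lemma}

\begin{proof}
Suppose that $p\in\Gamma_0$ returns. While $x<0$ the variable $y$ increases, so $x$ has a first zero $t_0\in[0,T)$. By Lemma~\ref{Escape}, $y<5$ on $[0,t_0]$. Hence $x(0)=-15$ and $t_0>3$. On $[0,3]$ we have $-x\geqslant15-5t$ and $z\geqslant9t/16\geqslant t/2$. This gives the contradiction
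\[y(t_0)\geqslant\frac14\int_0^3(15-5t)t^2\,dt=\frac{135}{16}>5.\]

Suppose now that $p\in\Gamma_1$ does not return. By Lemma~\ref{Basic}(ii), $y$ decreases from $5/4$ to $0$ while $x$ increases. Let $t_1$ be the time of this passage with $y=1$, and let $x_1=x(t_1)$, $z_1=z(t_1)$. On $[0,t_1]$ the functions $x$ and $z$ are nonnegative and concave, because $\ddot x=-xz^2$ and $\ddot z=-2xyz^2$. Thus
\[\frac14=\int_0^{t_1}xz^2\,dt\geqslant x_1z_1^2\int_0^{t_1}\left(\frac{t}{t_1}\right)^3dt=\frac14x_1z_1^2t_1.\]
Moreover $z_1\leqslant\frac9{16}t_1$ and $t_1\leqslant x_1$. Hence $x_1z_1^3\leqslant\frac9{16}$ and $z_1^4\leqslant\frac9{16}x_1z_1^3\leqslant(\frac9{16})^2$. At the first zero of $y$ we have $z\leqslant z_1$ and $V\leqslant V(t_1)=x_1^2$. So $Vz^6+z^4\leqslant2(\frac9{16})^2<4$, which contradicts Lemma~\ref{Basic}(iii).
\end{proof}

If $p\in\Sigma$ returns, we set $\Theta(p)=\theta(T)$ and $\rho(p)=r(T)>0$, and we let $Z(p)$ be the value of $z$ at the unique zero of $V$. If $p$ does not return, we set $\Theta(p)=\infty$ and $\rho(p)=0$. The next result says that orbits which turn many times come back close to the origin.

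\begin{proposition}\label{Cont}
The maps $\Theta\colon\Sigma\to(-\pi/2,\infty]$ and $\rho\colon\Sigma\to[0,\infty)$ are continuous. If returning points $p_j$ converge to a point $p\in\Sigma$ that does not return, then $Z(p_j)\to\infty$.
\end{proposition}

\begin{proof}
At returning points, continuity follows from transversality. At the other points, $\Theta$ is continuous by Lemma~\ref{Basic}(ii), continuous dependence and the monotonicity of $\theta$. It remains to take $p_j\to p$ as in the statement and to prove that $Z(p_j)\to\infty$ and $\rho(p_j)\to0$.

Along the solution of $p$, the function $V$ decreases to a limit $V_\infty\geqslant0$. Let $\tau_k\to T(p)$ be the zeros of $y$. We claim that
\begin{equation}\label{claim}
z(\tau_k)\to\infty\quad\text{and}\quad V_\infty=0.
\end{equation}
By Lemma~\ref{Basic}(iii), $z(\tau_k)$ is bounded away from zero. Also $x^2=V+z^{-2}$ at $\tau_k$. If $z(\tau_k)$ had a bounded subsequence, the corresponding points would lie in a compact subset of $z>0$. Then \eqref{drop} would give $V(\tau_k)\geqslant V_\infty+\delta$ infinitely often, which is absurd.

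Suppose next that $V_\infty>0$. While $|y|\leqslant1$ we have $x^2\geqslant V\geqslant V_\infty$. By \eqref{ypar}, between $\tau_k$ and the next zero of $x$ the quantity $z^3$ decreases by at most $2/\sqrt{V_\infty}$. So at the zeros of $x$ we have $z\to\infty$ and $y^2=1+Vz^2\to\infty$. In particular $|y|>5$ at some zero of $x$, which is simple. The same holds for $p_j$ when $j$ is large, contrary to Lemma~\ref{Escape}. This proves \eqref{claim}.

Fix $M>0$ and apply \eqref{drop} to the compact set $\mathcal{K}=\{z=M,\ 0\leqslant V\leqslant1\}$. We take $\delta<1$, and $\tau$ so small that the orbits of $\mathcal{K}$ stay in $z<2M$ for $|t|\leqslant\tau$. By \eqref{claim} there is a time $t_*$ at which the solution of $p$ has $z>2M$ and $0<V<\delta$. For $j$ large, $t_*<T(p_j)$ and the solution of $p_j$ satisfies the same inequalities. If $Z(p_j)\leqslant M$, this solution meets $\mathcal{K}$ at some time $t>t_*$, and necessarily $t-\tau>t_*$. Then $V(t_*)\geqslant V(t-\tau)\geqslant\delta$, a contradiction. Therefore $Z(p_j)\to\infty$.

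Finally, consider a returning point with $Z\geqslant1$, from the zero of $V$ until $z=1$. On this arc $0<E\leqslant1$ and $\dot z\leqslant0$. Write $y=\sqrt E\cos\phi$ and $xz=\sqrt E\sin\phi$. Then
\[\dot z=E\cos^2\phi-1,\qquad \dot E=\frac{2E\dot z}{z}\sin^2\phi,\qquad \dot\phi=z+\frac{\dot z}{2z}\sin2\phi.\]
The function
\[\Psi=\ln\frac Ez-\frac{(2-E)\sin2\phi}{4z^2}\]
satisfies
\[\dot\Psi=-\frac{E\cos^22\phi}{2z}+\frac{\dot z\sin2\phi}{4z^3}\,(4-E-2\cos2\phi)\leqslant-\frac{3\dot z}{2z^3}.\]
So $\Psi$ increases by at most $3/4$ along the arc. At $z=1$ we obtain $\ln E\leqslant-\ln Z+7/4$, that is, $x^2+y^2\leqslant e^{7/4}/Z$. Hence the orbits of $p_j$ pass through points converging to $(0,0,1)$. The solution through this point is $(0,0,1-t)$, which crosses $z=0$ transversally at the origin. Thus $\rho(p_j)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Let $p,p'\in Q$ and $\nu\in\mathbb{N}$, and suppose that
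\begin{equation}\label{match}
\Theta(p)+\Theta(Rp')=2\pi\nu,\qquad \rho(p)=\rho(Rp').
\end{equation}
By reversibility, the backward orbit of $p'$ stays in $z<0$ until it reaches the point of $z=0$ with radius $\rho(Rp')$ and angle $-\Theta(Rp')$. By \eqref{match}, this is the return point of $p$. So $p'$ is the first upward crossing after $p$. In between, $\theta$ passes exactly $\nu$ times through $\pi/2$ modulo $2\pi$, and these passages are the local maxima of $x$. We therefore look for points $p_k\in Q$ such that each triple $(p_k,p_{k+1},\nu_k)$ satisfies \eqref{match}.

The arcs $\Gamma_0$, $R\Gamma_1$, $\Gamma_1$, $R\Gamma_0$ cover the boundary of $Q$ in this cyclic order. Hence there is a homeomorphism $\psi\colon[0,1]^2\to Q$ with
\[\psi(b,a)=R\psi(a,b),\qquad \psi(\{0\}\times[0,1])=\Gamma_0,\qquad \psi(\{1\}\times[0,1])=\Gamma_1.\]
To construct it, map the triangle $a\leqslant b$ onto the half $x\leqslant0$ of $Q$, with the diagonal going to $x=0$, and extend by symmetry.

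By Lemma~\ref{Sides} and Proposition~\ref{Cont}, $\rho_0=\min_{\Gamma_1}\rho$ is positive, and $\Theta$ is bounded on the compact set $\{p\in Q\colon\rho(p)\geqslant\rho_0/2\}$. Choose $N\geqslant1$ such that
\begin{equation}\label{N}
p\in Q\ \text{ and }\ \Theta(p)\geqslant\pi N\quad\Longrightarrow\quad\rho(p)<\rho_0/2.
\end{equation}
In particular $\Theta<\pi N$ on $\Gamma_1$. Set $\tilde\rho=\min\{\rho,\rho_0\}$.

Suppose first that $(\nu_k)$ has period $L$. Take unknowns $(a_k,b_k)\in[0,1]^2$, with $k\in\mathbb{Z}/L\mathbb{Z}$, and put $p_k=\psi(a_k,b_k)$. Define the continuous real functions
\[f_k=\min\{\Theta(p_k)+\Theta(Rp_{k+1})-2\pi\nu_k,\,1\},\qquad g_k=\frac4{\rho_0}\big(\tilde\rho(Rp_{k+1})-\tilde\rho(p_k)\big).\]
If $a_k=0$, then $p_k\in\Gamma_0$, so $f_k=1$ and $g_k\geqslant0$. Thus $f_k+g_k>0$. If $a_k=1$, then $p_k\in\Gamma_1$ and $g_k\leqslant0$. In this case either $f_k<0$, or else $\Theta(Rp_{k+1})>\pi N$, and then $g_k<-2$ by \eqref{N}. Either way $f_k+g_k<0$. Since $Rp_{k+1}=\psi(b_{k+1},a_{k+1})$, the same argument shows that $f_k-g_k>0$ if $b_{k+1}=0$ and $f_k-g_k<0$ if $b_{k+1}=1$.

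By Theorem~\ref{PM}, all the $f_k$ and $g_k$ vanish at some point. There the first equation of \eqref{match} holds, so one of $\Theta(p_k)$ and $\Theta(Rp_{k+1})$ is at least $\pi N$. By \eqref{N}, the common value $\tilde\rho(p_k)=\tilde\rho(Rp_{k+1})$ is less than $\rho_0$, so the second equation holds too. This gives a periodic solution.

An arbitrary sequence $(\nu_k)$ is a pointwise limit of periodic ones. Since $Q^{\mathbb{Z}}$ is compact and \eqref{match} is a closed condition, we again obtain points $p_k$. Their solution is defined on $\mathbb{R}$, because $T$ has a positive lower bound on $Q$. This proves (i) and (ii).

Given $N'>N$, let $\Lambda$ be the set of the points $p_0$ of all sequences $(p_k)\in Q^{\mathbb{Z}}$ that satisfy \eqref{match} with some $\nu_k\in\{N,\dots,N'\}$. It is compact and invariant under the return map. The return time and the $\nu_k$ are continuous on $\Lambda$, and all sequences of symbols occur. By Remark~\ref{Entropy}, system \eqref{cubic} is chaotic, and bounded sequences give bounded solutions. If $(\nu_k)$ is unbounded, then $\Theta$ is unbounded on the points $p_k$ and $Rp_k$. These points then accumulate at a point that does not return, and $|z|$ is unbounded by Proposition~\ref{Cont}.
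\end{proof}

We now study system \eqref{diss}, with $q\geqslant3$, $\ell\geqslant1$ and $n$ even. It is also invariant under $(x,y,z)\mapsto(-x,-y,z)$, and the half-space $z>0$ is positively invariant. Set $u=x^{\ell n}$ and $v=y^n$, so that
\begin{equation}\label{uv}
\dot v=-z\dot u,\qquad \dot z=\tfrac q2\,xy\,v^{q-1}\dot u-\ell z^3.
\end{equation}
If the solution through $(0,v_0^{1/n},z_0)$ next meets $x=0$ at $(0,-v_1^{1/n},z_*)$, we write $\Pi_{\ell,n}(v_0,z_0)=(v_1,z_*)$. By the symmetry, $\Pi_{\ell,n}^2$ is the return map to $\{x=0,\ y>0\}$. We will need the constants
\[A=\int_0^1\frac{d\xi}{\sqrt{1-\xi^q}}=\frac1qB\Big(\frac1q,\frac12\Big),\qquad K=\int_0^\infty\frac{d\xi}{\sqrt{1+\xi^q}}=\frac1qB\Big(\frac1q,\frac12-\frac1q\Big),\]
where $B$ is Euler's Beta function. The reflection formula gives $A=K\cos(\pi/q)$. Moreover $1<A<K$, and both tend to $1$ as $q\to\infty$.

For $v_0>0$ and $z_0\geqslant0$, define $\Pi_\ell(v_0,z_0)=(v_1,z_5)$ by the successive formulas
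\begin{equation}\label{limit}
\begin{gathered}
z_1=\frac{z_0}{\sqrt{1+2\ell z_0^2/v_0}},\qquad z_2=\sqrt{z_1^2+v_0^q},\qquad u_1=\int_0^{v_0}\frac{d\xi}{\sqrt{z_2^2-\xi^q}},\\
z_3=\frac{z_2}{1+2z_2/u_1},\qquad \int_0^{v_1}\frac{d\xi}{\sqrt{z_3^2+\xi^q}}=u_1,\\
z_4=\sqrt{z_3^2+v_1^q},\qquad z_5=\frac{z_4}{\sqrt{1+2\ell z_4^2/v_1}}.
\end{gathered}
\end{equation}
The equation for $v_1$ has a unique solution, because $u_1\leqslant Az_2^{2/q-1}<Kz_3^{2/q-1}$. The map $\Pi_\ell$ is continuous, and $z_5>0$.

\begin{lemma}\label{Limit}
Fix $q$, $\ell$ and a compact set $D\subset(0,\infty)\times[0,\infty)$. Then $\Pi_{\ell,n}$ is defined on $D$ for all large even $n$, and it converges uniformly on $D$ to $\Pi_\ell$.
\end{lemma}

\begin{proof}
It suffices to consider initial data that depend on $n$ and converge to a point $(v_0,z_0)\in D$. Let $w_j(\sigma)$ be the inverse function of $\xi\mapsto\xi+\xi|\xi|^{j-1}$. Then $0<w_j'\leqslant1$. As $j\to\infty$, we have $w_j\to\sigma$ and $w_j'\to1$ if $|\sigma|<1$, while $w_j\to\operatorname{sgn}\sigma$ and $w_j'\to0$ if $|\sigma|>1$.

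Let $\varepsilon=\operatorname{sgn}y$. Where $x\geqslant0$ and $y\neq0$, we use $\sigma=x+u$ as the independent variable. With $w=w_{\ell n}$, $x=w(\sigma)$ and $|y|=v^{1/n}$, equations \eqref{uv} become
\begin{equation}\label{chart1}
\frac{dv}{d\sigma}=-z(1-w'),\qquad \frac{dz}{d\sigma}=\varepsilon\left(\frac q2x|y|v^{q-1}(1-w')-\frac{\ell|y|z^3}{v}\,w'\right).
\end{equation}
Where $x>0$ and $z>0$, we use $\sigma=y+\varepsilon v$ instead. With $w=w_n$, $y=w(\sigma)$, $v=y^n$ and $x=u^{1/(\ell n)}$, they become
\begin{equation}\label{chart2}
\frac{du}{d\sigma}=-\frac{\varepsilon(1-w')}{z},\qquad \frac{dz}{d\sigma}=-\frac{q\,x|y|v^{q-1}}{2z}(1-w')+\frac{xz^2}{u}\,w'.
\end{equation}
For bounded $\sigma$, the right-hand sides are bounded and Lipschitz in the unknowns, uniformly in $n$, on compact subsets of $\{v>0\}$ and of $\{u>0,\ z>0\}$, respectively. They converge as $n\to\infty$, except for finitely many values of $\sigma$. By Gronwall's lemma and dominated convergence, solutions converge uniformly on every compact interval on which the solution of the limit equation exists and stays in the respective domain.

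The limit solution consists of five arcs.
\begin{enumerate}
\item The variable $x$ goes from $0$ to $1$, with $u=0$, $v=v_0$ and $dz/dx=-\ell z^3/v_0$. Thus $z$ goes from $z_0$ to $z_1$.
\item The variable $v$ goes from $v_0$ to $0$, with $dv=-z\,du$ and $z^2+v^q$ constant. The arc ends at $(u,z)=(u_1,z_2)$.
\item The variable $y$ goes from $1$ to $-1$, with $v=0$, $u=u_1$ and $dz/dy=z^2/u_1$. Thus $z$ goes from $z_2$ to $z_3$.
\item The variable $u$ goes from $u_1$ to $0$, with $dv=-z\,du$ and $z^2-v^q$ constant. The arc ends at $(v,z)=(v_1,z_4)$.
\item The variable $x$ goes from $1$ to $0$, with $u=0$, $v=v_1$ and $dz/dx=\ell z^3/v_1$. Thus $z$ goes from $z_4$ to $z_5$.
\end{enumerate}
We use \eqref{chart1} up to an interior point of the second arc, then \eqref{chart2} up to an interior point of the fourth arc, and then \eqref{chart1} again. At the two switching points $u$, $v$ and $z$ are positive, and the new initial data converge. This proves the lemma.
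\end{proof}

As $\ell\to\infty$, the values $z_1$ and $z_5$ tend to zero, uniformly on compact sets. To describe the limit of $\Pi_\ell$, define $\lambda(r)$, for $0<r\leqslant1$, by
\[\int_0^{\lambda(r)}\frac{d\xi}{\sqrt{r^2+\xi^q}}=A.\]
This function is continuous and increasing, and $c=\lambda(1)>1$. Replace the coordinate $v$ by $s=2v^{q-1}/A$. Putting $z_1=0$ in \eqref{limit} we find $u_1=Av_0^{1-q/2}$, $z_3=v_0^{q/2}/(1+s)$ and $v_1=v_0\lambda(1/(1+s))$. Therefore, uniformly on compact sets,
\begin{equation}\label{F}
\lim_{\ell\to\infty}\Pi_\ell(s,z)=(F(s),0),\qquad\text{where}\quad F(s)=s\,\lambda\Big(\frac1{1+s}\Big)^{q-1}.
\end{equation}

\begin{proposition}\label{Interval}
For $q$ large enough there are $0<\alpha<s_1<s_2<s_3<s_4<\beta$ such that $F([\alpha,\beta])\subset(\alpha,\beta)$ and
\[F^2(s_1),\,F^2(s_4)>s_4,\qquad F^2(s_2),\,F^2(s_3)<s_1.\]
\end{proposition}

\begin{proof}
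Put $e=1/20$ and $r_0=1/(1+e)$. We first show that, for $q$ large,
\begin{equation}\label{two}
F(q^{-2})>e\qquad\text{and}\qquad c^2\lambda(r_0)<1.
\end{equation}
Let $r=1/(1+q^{-2})$ and $\lambda_*=\max\{\lambda(r),1\}$. Then
\[\frac{\sqrt2}{q}\lambda_*^{1-q/2}\leqslant\int_{\lambda(r)}^\infty\frac{d\xi}{\sqrt{r^2+\xi^q}}=Kr^{2/q-1}-A\leqslant K\Big(1+\frac1{q^2}-\cos\frac\pi q\Big)\leqslant\frac{6K}{q^2}.\]
So $\lambda_*^{q-2}\geqslant q^2/(18K^2)$. For $q$ large this gives $\lambda_*=\lambda(r)$ and $F(q^{-2})\geqslant1/(18K^2)>e$. Next,
\[\frac2{q^2}\leqslant K\Big(1-\cos\frac\pi q\Big)=\int_c^\infty\frac{d\xi}{\sqrt{1+\xi^q}}\leqslant\frac{c^{1-q/2}}{q/2-1},\]
so $c\to1$ as $q\to\infty$. Finally, $\int_0^{0.99}(r_0^2+\xi^q)^{-1/2}d\xi\to0.99/r_0>1$ while $A\to1$. Thus $\lambda(r_0)<0.99$ for $q$ large, and \eqref{two} follows.

Fix such a $q$, with $q^{-2}<e$. Note that $F(s)\leqslant c^{q-1}s$ for all $s>0$. By \eqref{two} there is $b\in(0,q^{-2})$ with $F(b)=e$, and then $b\geqslant c^{1-q}e$. The point $a=F(e)=e\lambda(r_0)^{q-1}$ satisfies $c^{q-1}a<c^{1-q}e\leqslant b$. Hence $a<b$ and $F(a)<b$. By continuity there are $s_1\in(a,b)$ and $s_4\in(b,e)$ with $F(s_1)=F(s_4)=b$. Then $F^2(s_1)=F^2(s_4)=e>s_4$ and $F^2(b)=a<s_1$. It suffices to take $s_2<b<s_3$ close to $b$.

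For $s\geqslant e$ we have $F(s)<s$. So any $\beta>c^{q-1}e$ satisfies $F<\beta$ on $(0,\beta]$. Since $c>1$, there is $s_0\in(0,s_1)$ with $F(s)>s$ on $(0,s_0]$. We take $\alpha>0$ smaller than $s_0$ and than the minimum of $F$ on $[s_0,\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main3}]
Fix $q$ as in Proposition~\ref{Interval}, and let $D=[\alpha,\beta]\times[0,1]$ in the coordinates $(s,z)$ of the cross-section $\{x=0,\ y>0\}$. By \eqref{F} and Lemma~\ref{Limit}, we can choose first $\ell$ and then $n$ so large that $\Pi_{\ell,n}$ maps $D$ into its interior, and that $P=\Pi_{\ell,n}^2$ is as close as we wish to $(s,z)\mapsto(F^2(s),0)$ on $D$. Then $P$ satisfies the hypotheses of Corollary~\ref{Cover}.

Let $\mathcal{A}$ be the union of the orbits through $\bigcap_{j\geqslant0}P^j(D)$, and let $\mathcal{U}$ be the union of the orbit arcs from the points of $D$ to their images under $P$. Since $P(D)$ lies in the interior of $D$, the set $\mathcal{U}$ is a compact positively invariant neighborhood of $\mathcal{A}$, and $\bigcap_{t\geqslant0}\varphi_t(\mathcal{U})=\mathcal{A}$. The compact invariant set $\mathcal{A}$ lies in $z>0$, where the divergence is negative, so it has zero volume. By Corollary~\ref{Cover} and Remark~\ref{Entropy}, it has positive topological entropy.
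\end{proof}

\section{Further Thoughts}\label{Sec4}

The set $\mathcal{A}$ of Theorem~\ref{Main3} may contain stable periodic orbits. We do not know whether four monomials allow a transitive chaotic attractor. By Remark~\ref{Rigid}, the candidates form a countable set up to rescaling, so results that hold for almost every parameter do not apply directly. A robust mechanism, such as the one behind the Lorenz attractor, seems more promising. It would also be interesting to find the least degree of a dissipative chaotic flow with four monomials, and to decide whether three of the four monomials can have degree at most one.

\begin{thebibliography}{99}

\bibitem{Abr} L. M. Abramov, \emph{On the entropy of a flow}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 873--875.

\bibitem{DR} P. Dahlqvist and G. Russberg, \emph{Existence of stable orbits in the $x^2y^2$ potential}, Phys. Rev. Lett. \textbf{65} (1990), 2837--2838.

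\bibitem{GS} A. Gasull and P. Santana, \emph{On a variant of Hilbert's 16th problem}, arXiv:2405.04281.

\bibitem{HZ} J. Heidel and F. Zhang, \emph{Nonchaotic behaviour in three-dimensional quadratic systems II. The conservative case}, Nonlinearity \textbf{12} (1999), 617--633.

\bibitem{HZopen} J. Heidel and F. Zhang, \emph{Some open problems in chaos theory and dynamics}, preprint, 2010.

\bibitem{KY} J. Kennedy and J. A. Yorke, \emph{Topological horseshoes}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2513--2530.

\bibitem{Kul} W. Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.

\bibitem{Lor} E. N. Lorenz, \emph{Deterministic nonperiodic flow}, J. Atmos. Sci. \textbf{20} (1963), 130--141.

\bibitem{Mal} J.-M. Malasoma, \emph{Non-chaotic behaviour for a class of quadratic jerk equations}, Chaos Solitons Fractals \textbf{39} (2009), 533--539.

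\bibitem{Mos} J. Moser, \emph{Stable and Random Motions in Dynamical Systems}, Ann. of Math. Stud. 77, Princeton University Press, 1973.

\bibitem{PS} T. Plesa and J. C. Sprott, \emph{Simple chemical systems with chaos}, arXiv:2601.02787.

\bibitem{Ros} O. E. R\"ossler, \emph{An equation for continuous chaos}, Phys. Lett. A \textbf{57} (1976), 397--398.

\bibitem{Rue} D. Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem{Spr94} J. C. Sprott, \emph{Some simple chaotic flows}, Phys. Rev. E \textbf{50} (1994), R647--R650.

\bibitem{Spr97} J. C. Sprott, \emph{Simplest dissipative chaotic flow}, Phys. Lett. A \textbf{228} (1997), 271--274.

\bibitem{SL} J. C. Sprott and S. J. Linz, \emph{Algebraically simple chaotic flows}, Int. J. Chaos Theory Appl. \textbf{5} (2000), no. 2.

\bibitem{Wil} D. Wilczak, \emph{Chaos in the Kuramoto--Sivashinsky equations---a computer-assisted proof}, J. Differential Equations \textbf{194} (2003), 433--459.

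\bibitem{Zgl} P. Zgliczy\'nski, \emph{Computer assisted proof of chaos in the R\"ossler equations and in the H\'enon map}, Nonlinearity \textbf{10} (1997), 243--252.

\bibitem{ZH} F. Zhang and J. Heidel, \emph{Non-chaotic behaviour in three-dimensional quadratic systems}, Nonlinearity \textbf{10} (1997), 1289--1303.

\bibitem{ZH12} F. Zhang and J. Heidel, \emph{Chaotic and nonchaotic behavior in three-dimensional quadratic systems: 5-1 dissipative cases}, Internat. J. Bifur. Chaos \textbf{22} (2012), 1250010.

\end{thebibliography}

\end{document}
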